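\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\TS}{\mathrm{T}\mathbb{S}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\chow}[2]{#1/\!\!/#2}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}

\title{The spinor variety $\bS_n$ is sch\"on if and only if $n\le 6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

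\begin{document}

\begin{abstract}
We prove that every initial degeneration of the open spinor variety $\bS_n^\circ$ is an open subvariety of an affine space if $n\le 6$, and that some initial degeneration is singular and reducible if $n\ge 7$. We also show that Corey's closed immersion into an inverse limit of $\Delta$-matroid strata is an isomorphism for all weights exactly when $n\le5$, and that the Chow quotient of $\bS_n$, with its boundary, is not log canonical for $n\ge 6$.

\smallskip
\noindent\textbf{Keywords}: Spinor varieties, sch\"on varieties, Pfaffians, Delta-matroids, Chow quotient.

\smallskip
\noindent\textbf{Mathematics Subject Classification}: 14T90 (primary), 14M15, 52B40 (secondary).
\end{abstract}

\maketitle

\section{Introduction}

The maximal isotropic subspaces of a nondegenerate quadratic space of dimension $2n$ fall into two isomorphic families, and the spinor variety $\bS_n$ is either one of them. On a dense affine chart, its Wick coordinates are the principal Pfaffians of an $n\times n$ skew-symmetric matrix. The locus $\bS_n^\circ$ where no Wick coordinate vanishes is a closed subvariety of a torus. Each point $w$ of its tropicalization $\TS_n^\circ$ therefore gives an initial degeneration $\init_w\bS_n^\circ$. Smoothness of all these degenerations is equivalent to $\bS_n^\circ$ being \emph{sch\"on} \cite{Tevelev}, \cite[Proposition~3.9]{HelmKatz}.

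Corey \cite[Theorem~1.2]{CoreySpinor} proved that, in characteristic $0$, the initial degenerations of $\bS_n^\circ$ are smooth and irreducible for $n\le 5$. His proof runs through a computer-generated list of the cones of $\TS_5^\circ$. The same approach shows that the open Grassmannians $\Gr^\circ(3,7)$ and $\Gr^\circ(3,8)$ are sch\"on \cite{CoreyGr,CoreyLuber38}, as is the open variety of complete flags in a $4$-dimensional space \cite{CoreyOlarte}. In the other direction, Corey and Luber \cite{CoreyLuberSing} showed that $\Gr^\circ(d,n)$ is sch\"on for only finitely many pairs with $3\le d\le n-3$. To our knowledge, no case of the spinor variety with $n\ge 6$ has been decided. We decide all of them, over an algebraically closed field of any characteristic.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item If $n\le 6$ and $w\in\TS_n^\circ$, then $\init_w\bS_n^\circ$ is isomorphic to a dense open subvariety of $\bA^{\binom n2}$.
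\item If $n\ge 7$, then for some $w\in \TS_n^\circ$ the scheme $\init_w\bS_n^\circ$ has two irreducible components, which cross transversally along a nonempty divisor.
\end{enumerate}
Thus the initial degenerations of $\bS_n^\circ$ are all smooth if and only if they are all irreducible, if and only if $n\le 6$.
\end{theorem}

The proof of (1) needs no list of cones. We regard $\bS_6^\circ$ as the graph of sixteen Pfaffians over a $15$-dimensional torus. A deletion--restriction argument, which is a version for one weight at a time of Schock's criterion for quasilinearity \cite{Schock}, reduces the problem to the intersections of the Pfaffian hypersurfaces. Some of these intersections are singular. To avoid them, we show that every $w$ admits a chart in which the leading terms of the $6\times6$ Pfaffian do not cancel. In that chart only five types of intersection need to be considered. For (2) we follow the strategy of \cite{CoreyLuberSing} and start from a singular stratum. Ours is a complete intersection of eight Wick hyperplanes.

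A weight $w\in \TS_n^\circ$ also induces a subdivision $\Delta_w$ of the demicube into polytopes $Q$ of even $\Delta$-matroids $M_Q$ \cite{Rincon}. Corey \cite[Theorem~1.1]{CoreySpinor} constructed a closed immersion
\begin{equation}\label{eq:immersion}
\init_w\bS_n^\circ\hookrightarrow \bS_w:=\varprojlim_{Q\in\Delta_w}\bS_{M_Q}
\end{equation}
into the inverse limit of the corresponding strata of $\bS_n$. Balla, Corey, Makhlin and Schleis \cite{BCMS} extended the construction to general homogeneous ideals and studied when such bounds are exact. For spinor varieties, exactness fails one step earlier than smoothness.

\begin{theorem}\label{thm:limit}
If $n\le 5$, then \eqref{eq:immersion} is an isomorphism for every $w\in\TS_n^\circ$. If $n\ge 6$, then $\dim\bS_w>\dim\init_w\bS_n^\circ$ for some $w\in\TS_n^\circ$.
\end{theorem}

In characteristic $0$, the first assertion can also be extracted from the case analysis in \cite[\S6]{CoreySpinor}. The second comes from a stratum of codimension seven that lies on eight Wick hyperplanes. It plays the role of the Pappus configuration in $\Gr(3,9)$, see \cite[Example~8.2]{CoreyGr}.

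Finally, let $H\cong\Gm^n$ be the maximal torus of the orthogonal group, let $Y_n$ be the normalization of the Chow quotient $\chow{\bS_n}{H}$, and let $B_n$ be the sum of the prime divisors of $Y_n$ outside $\bS_n^\circ/H$. In characteristic $0$ and for $n\le5$, Corey \cite[\S7]{CoreySpinor} showed that $Y_n$ is a sch\"on compactification of $\bS_n^\circ/H$, so the pair $(Y_n,B_n)$ is log canonical. The initial degenerations of $\bS_n^\circ$ and $\bS_n^\circ/H$ differ by a torus factor, so $\bS_6^\circ/H$ is sch\"on by Theorem~\ref{thm:main}. Nevertheless, Corey's range for the Chow quotient cannot be enlarged.

\begin{theorem}\label{thm:chow}
In characteristic $0$, the pair $(Y_n,B_n)$ is not log canonical for any $n\ge 6$.
\end{theorem}

We do not identify the log canonical model of $\bS_6^\circ/H$. None of the proofs uses a computer.

\subsection*{Conventions}
The ground field $\kk$ is algebraically closed, and its characteristic is arbitrary outside \S\ref{sec:chow}. Intersections are scheme-theoretic, and skew-symmetric matrices have zero diagonal. We put $[n]=\{0,\dots,n-1\}$, abbreviate $\{i,j\}$ to $ij$ and so on, and write $\sd$ for symmetric difference.

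\section{The spinor variety and its strata}\label{sec:background}

\subsection{Wick coordinates}
Let $E(n)$ be the set of subsets of $[n]$ of even size. (The coordinates in \cite{CoreySpinor} are indexed by their complements.) For a skew-symmetric matrix $X=(x_{ij})$ and $\lambda\in E(n)$, let $\Pf_\lambda$ be the Pfaffian of the principal submatrix on $\lambda$, with $\Pf_\emptyset=1$. The formula $q_\lambda=\Pf_\lambda$ identifies $\bA^{\binom n2}$ with the chart $q_\emptyset\ne0$ of $\bS_n\subset\PP(\kk^{E(n)})$. The scheme $\bS_n$ is cut out by the \emph{Wick quadrics}
\begin{equation}\label{eq:wick}
P(\mu,\nu)=\sum_{i\in\mu\sd\nu}\pm\, q_{\mu\sd i}\,q_{\nu\sd i},\qquad |\mu|,|\nu|\text{ odd},\quad |\mu\sd\nu|\ge4,
\end{equation}
where the signs alternate as $i$ increases \cite{BakerJin,Rincon}. If $|\alpha\sd\beta|=4$, then up to sign exactly one four-term Wick quadric contains $q_\alpha q_\beta$. For $\alpha=\emptyset$ and $\beta=\{i<j<k<l\}$ it is
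\begin{equation}\label{eq:four}
q_\emptyset q_{ijkl}-q_{ij}q_{kl}+q_{ik}q_{jl}-q_{il}q_{jk}.
\end{equation}
For $\beta\in E(n)$, the \emph{twist} $q_\lambda\mapsto q_{\lambda\sd\beta}$ permutes the Wick quadrics and so preserves $\bS_n$. Permutations of $[n]$ act on $\bS_n$ by signed permutations of the coordinates.

For $N\subset E(n)$, let $U_N\subset\bS_n$ be the open set where $q_\lambda\ne0$ for all $\lambda\notin N$. If the closed subscheme of $U_N$ defined by the $q_\lambda$ with $\lambda\in N$ is nonempty, then $N$ is the set of nonbases of an even $\Delta$-matroid $M$. This subscheme is the \emph{stratum} $\bS_M$.

\subsection{Initial degenerations and limits}
Let $Z$ be a closed subscheme of a torus, with ideal $I$, and let $u$ be a weight. The initial form $\init_uf$ of a Laurent polynomial is the sum of its terms of least weight. The ideal $\init_uI$ is generated by the initial forms of elements of $I$, and it defines the initial degeneration $\init_uZ$. These notions are compatible with monomial changes of coordinates.

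Let $T_n$ be the dense torus of $\PP(\kk^{E(n)})$. Then $\bS_n^\circ=\bS_n\cap T_n$, and $\TS_n^\circ$ is the set of weights $w$ with $\init_w\bS_n^\circ\neq\emptyset$. For such $w$, the degeneration has dimension $\binom n2$, and the initial form of each Wick quadric has at least two terms. The Gr\"obner fan is rational, so every initial degeneration is attained at an integral weight. See \cite{MaclaganSturmfels} for these facts.

Let $\chi_\lambda\in\RR^n$ be the indicator vector of $\lambda$, and let $\Delta(n)$ be the convex hull of the $\chi_\lambda$ with $\lambda\in E(n)$. Lifting $\chi_\lambda$ to height $w_\lambda$ gives the regular subdivision $\Delta_w$. The vertices of a cell $Q$ are the bases of $M_Q$, and the maps in the diagram defining $\bS_w$ are coordinate projections. We use the following description of the limit; compare \cite[\S\S4,~6]{CoreySpinor} and \cite{BCMS}.

\begin{lemma}\label{lem:limit}
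For $w\in\TS_n^\circ$, the limit $\bS_w$ is a closed subscheme of $T_n$, and \eqref{eq:immersion} is an inclusion of subschemes of $T_n$. The ideal of $\bS_w$ is generated by the initial forms of a set of Wick quadrics, and this set includes all those with four terms.
\end{lemma}

\begin{proof}
Each $\bS_{M_Q}$ is closed in the torus whose homogeneous coordinates are indexed by the vertices of $Q$. A compatible family of points of these tori is an assignment of ratios $q_\alpha/q_\beta$ to the edges of $\Delta_w$ that satisfies the cocycle condition on $2$-cells. Since $\Delta(n)$ is contractible, the limit of the tori is $T_n$. Hence $\bS_w$ is cut out of $T_n$ by the polynomials $P|_Q$, obtained from a Wick quadric $P$ by setting the variables outside a cell $Q$ to zero. The map \eqref{eq:immersion} is induced by coordinate projections, so it is an inclusion.

Fix $Q$. Adding an affine function to $w$ does not change $\init_wP$, because $\chi_\alpha+\chi_\beta$ is the same for all monomials $q_\alpha q_\beta$ of $P$. So we may assume that $w$ is zero on the vertices of $Q$ and positive elsewhere. It follows that $P|_Q$ is either $0$ or $\init_wP$.

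If $P$ has four terms, then its eight variables are the vertices of a face of $\Delta(n)$. This face is a cross-polytope whose diagonals are the monomials of $P$. Some cell $Q$ inside the face contains its center, and hence contains a diagonal. For this cell, $P|_Q\ne0$.
\end{proof}

\section{Initial degenerations of graphs}\label{sec:graphs}

Call a scheme \emph{elementary} if it is isomorphic to an open subscheme, possibly empty, of an affine space. In this section we show that this property of initial degenerations passes to graphs of functions. The underlying idea of inducting on tropical modifications is taken from \cite{Schock}, where the hypotheses concern all weights at once.

Fix a torus $T=\Spec A$, an integral weight $u$, and a closed subscheme $Z\subset T$ with ideal $I$. Let $v(f)$ be the least weight of a term of $f\in A$, with $v(0)=\infty$. We say that $g\in A$ is \emph{sharp on $Z$} if $\init_ug\notin\init_uI$. Every $u$-homogeneous element of $\init_uI$ is the initial form of an element of $I$. So if $g\ne0$ is not sharp, then we can increase $v(g)$ by subtracting an element of $I$.

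\begin{lemma}\label{lem:cut}
Let $f,g\in A$.
\begin{enumerate}
\item If $\init_ug$ is a nonzerodivisor on $\init_uZ$, then $\init_u(Z\cap V(g))=\init_uZ\cap V(\init_ug)$.
\item If $g$ is sharp on $Z$ and $f\equiv g \pmod I$, then on $\init_uZ$ the function $\init_uf$ equals $0$ or $\init_ug$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $h=a+bg\neq0$ with $a\in I$. If $v(bg)<v(h)$, then $\init_ub\cdot\init_ug=-\init_ua$. Thus $b$ is not sharp, and we may increase $v(b)$ by changing $b$ modulo $I$ and adjusting $a$. The weights are integers, so after finitely many steps $v(bg)\ge v(h)$, and then also $v(a)\ge v(h)$. Taking terms of weight $v(h)$ gives $\init_uh\in\init_uI+\langle\init_ug\rangle$. The reverse inclusion of ideals is clear.

(2) We have $\init_u(f-g)\in\init_uI$. Since $g$ is sharp, this rules out $v(f)>v(g)$. If $v(f)<v(g)$, it gives $\init_uf\in\init_uI$. If $v(f)=v(g)$, it gives $\init_uf-\init_ug\in\init_uI$.
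\end{proof}

We call $Z$ \emph{linear} if $I$ is generated by linear forms in some system of monomial coordinates on $T$. A linear subscheme is elementary.

\begin{lemma}\label{lem:linear}
If $Z$ is linear, then $\init_uZ$ is linear in the same coordinates. If moreover $\init_uZ\ne\emptyset$, then every linear form outside $I$ is congruent modulo $I$ to a sharp linear form.
\end{lemma}

\begin{proof}
Order the coordinates $t_i$ by increasing weight. Row reduction gives generators $t_i-\ell_i$ ($i\in J$) of $I$, where $\ell_i$ is a linear form in the $t_j$ with $j\notin J$, and $v(\ell_i)\ge v(t_i)$. The initial form of each generator is monic in a variable that occurs in no other. These initial forms therefore generate $\init_uI$, by repeated use of Lemma~\ref{lem:cut}(1). Every linear form is congruent to one in the $t_j$ with $j\notin J$, and these coordinates are algebraically independent on $\init_uZ$ when it is nonempty.
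\end{proof}

For $f_1,\dots,f_m\in A$, let $\Gamma(Z;f_1,\dots,f_m)\subset T\times\Gm^m$ be defined by $I$ and the equations $z_i=f_i$, where the $z_i$ are the coordinates on $\Gm^m$. It is isomorphic to the open subscheme of $Z$ where all $f_i$ are invertible.

\begin{lemma}\label{lem:graph}
Let $f\in A$ and $c\in\ZZ$, and put $D=\init_{(u,c)}\Gamma(Z;f)$.
\begin{enumerate}
\item If $c<v(f)$, then $D$ is empty. If $c=v(f)$, then $D$ is isomorphic to the open subscheme of $\init_uZ$ where $\init_uf\ne0$.
\item If $\init_uZ$ and $\init_u(Z\cap V(f))$ are elementary, then so is $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $c<v(f)$, then the initial form of $z-f$ is the unit $z$. If $c=v(f)$, it is $z-\init_uf$. This is a nonzerodivisor on $\init_uZ\times\Gm$, so Lemma~\ref{lem:cut}(1) applies.

(2) If $\init_uZ$ is empty, then so is $D$. Otherwise $\init_uZ$ is integral. The schemes in the statement depend only on $f$ modulo $I$, so we may assume either that $v(f)\ge c$, or that $v(f)<c$ and $f$ is sharp. The first case follows from (1). In the second case the initial form of $z-f$ is the nonzerodivisor $-\init_uf$. Two applications of Lemma~\ref{lem:cut}(1) give
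\[
D=(\init_uZ\cap V(\init_uf))\times\Gm=\init_u(Z\cap V(f))\times\Gm.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:induction}
Suppose that $\init_u(Z\cap V(f_i:i\in S))$ is elementary for every subset $S\subset\{1,\dots,m\}$. Then $\init_{(u,c)}\Gamma(Z;f_1,\dots,f_m)$ is elementary for every $c\in\ZZ^m$.
\end{proposition}

\begin{proof}
We induct on $m$, the case $m=0$ being the hypothesis. Put $Z'=\Gamma(Z;f_1,\dots,f_{m-1})$, so that $Z'\cap V(f_m)=\Gamma(Z\cap V(f_m);f_1,\dots,f_{m-1})$. By induction, both schemes have elementary initial degenerations at $(u,c_1,\dots,c_{m-1})$. Now apply Lemma~\ref{lem:graph}(2) to $Z'$ and $f_m$.
\end{proof}

\section{Smoothness and irreducibility for $n\le6$}\label{sec:smooth}

From now on $T=\Spec\kk[x_{ij}^{\pm}:0\le i<j<n]$. Setting $q_\emptyset=1$ identifies $\bS_n^\circ$ with the graph over $T$ of the $\Pf_\lambda$ with $|\lambda|\ge4$. When using this chart we normalize $w$ by $w_\emptyset=0$, and we let $u=(w_{ij})$ be the induced weight on $T$.

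Let $l=n-1$. The functions $x_{il}$ and $x'_{ij}=x_{ij}/(x_{il}x_{jl})$ with $i,j<l$ are monomial coordinates on $T$, and
\begin{equation}\label{eq:hub}
\Pf_{ijkl}=x_{il}x_{jl}x_{kl}\,(x'_{ij}-x'_{ik}+x'_{jk})\qquad(i<j<k<l).
\end{equation}

\subsection{The case $n\le5$}

\begin{proposition}\label{prop:five}
If $n\le5$ and $w\in\TS_n^\circ$, then $\init_w\bS_n^\circ=\bS_w$, and this scheme is elementary.
\end{proposition}

\begin{proof}
For $n\le3$ both schemes equal $T_n$, so let $n\in\{4,5\}$. Call a pair $\{\alpha,\beta\}$ with $|\alpha\sd\beta|=4$ \emph{hidden} if $q_\alpha q_\beta$ is absent from the initial form of its four-term quadric. At most half of all such pairs are hidden, and each $\alpha$ belongs to $\binom n4\le5$ pairs. After a twist, we may therefore assume that $\emptyset$ belongs to $h\le2$ hidden pairs, with $h=0$ if $n=4$.

For $|\lambda|=4$, the initial form of $q_\lambda-\Pf_\lambda$ is $-\init_u\Pf_\lambda$ if $\{\emptyset,\lambda\}$ is hidden, and $q_\lambda-\init_u\Pf_\lambda$ otherwise. Let $W\subset T_n$ be defined by these forms. Then $W$ is isomorphic to an open subscheme of $L\times\Gm^h$, where $L\subset T$ is defined by the $h$ forms of the first kind. After relabeling, the corresponding sets $\lambda$ are among $0124$ and $0134$. By \eqref{eq:hub}, their Pfaffians are monomial multiples of
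\[
x'_{01}-x'_{02}+x'_{12}\qquad\text{and}\qquad x'_{01}-x'_{03}+x'_{13}.
\]
Each relevant initial form keeps at least two terms, so these $h$ initial forms are linearly independent. Thus $W$ is elementary of dimension $\binom n2$. Lemma~\ref{lem:limit} gives closed inclusions $\init_w\bS_n^\circ\subset\bS_w\subset W$, and they are equalities by dimension.
\end{proof}

\subsection{A chart adapted to the weight}
For the rest of this section $n=6$. We view $2$-element sets $e$ as edges of the complete graph on $[6]$, and put $\bar e=[6]\setminus e$. There are $15$ edges, and each lies in exactly three perfect matchings.

\begin{lemma}\label{lem:chart}
Every $w\in\TS_6^\circ$ has a twist that satisfies
\[
2w_\emptyset+w_{[6]}\le w_e+w_f+w_g\qquad\text{for all perfect matchings }\{e,f,g\}.
\]
\end{lemma}

\begin{proof}
After a twist, $w_\emptyset+w_{[6]}\le w_\lambda+w_{[6]\setminus\lambda}$ for all $\lambda\in E(6)$. Consider the two sets of perfect matchings
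\begin{align*}
\Sigma&=\bigl\{\{e,f,g\}: w_e+w_f+w_g<2w_\emptyset+w_{[6]}\bigr\},\\
\Sigma'&=\bigl\{\{e,f,g\}: w_{\bar e}+w_{\bar f}+w_{\bar g}<2w_{[6]}+w_\emptyset\bigr\}.
\end{align*}
Twisting by $[6]$ exchanges them, so it suffices to show that one is empty. They are disjoint, since the sum of the two inequalities would contradict the minimality of $w_\emptyset+w_{[6]}$.

We claim that an edge lying in one member of $\Sigma$ lies in at least two. If $\{e,f,g\}\in\Sigma$, then
\[
w_f+w_g<w_\emptyset+(w_\emptyset+w_{[6]}-w_e)\le w_\emptyset+w_{\bar e}.
\]
Hence $q_\emptyset q_{\bar e}$ is absent from the initial form of the quadric \eqref{eq:four} for $\bar e$. At least two of the other terms $q_{f'}q_{g'}$ are present. Each of them has $w_{f'}+w_{g'}\le w_f+w_g$, and so gives a member $\{e,f',g'\}$ of $\Sigma$. This proves the claim, which holds for $\Sigma'$ by symmetry.

An edge lies in only three perfect matchings, so no edge is covered by both $\Sigma$ and $\Sigma'$. Suppose that $\{e,f,g\}\in\Sigma$. A second member of $\Sigma$ through $e$ contains two edges joining $f$ to $g$, and similarly for $f$ and for $g$. Thus $\Sigma$ covers at least $9$ edges. The same holds for $\Sigma'$ if it is nonempty, and $9+9>15$.
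\end{proof}

\subsection{Intersections of Pfaffian hypersurfaces}
For $e=\{i<j\}$ put $x_e=x_{ij}$. Place $0,\dots,5$ around a circle, and let $\epsilon(\sigma)=\pm1$ according to the parity of the number of crossings of a perfect matching $\sigma$. Then
\[
\Pf:=\Pf_{[6]}=\sum_{\sigma=\{e,f,g\}}\epsilon(\sigma)x_ex_fx_g,\qquad y_e:=\frac{\partial\Pf}{\partial x_e}=\pm\Pf_{\bar e}.
\]
The skew-symmetric matrix with entries $y_e$ above the diagonal is $X^\#=\Pf(X)(X^{-1})^T$. It satisfies $\Pf(X^\#)=\Pf(X)^2$, and hence $X^{\#\#}=\Pf(X)X$. That is, for each edge $e$,
\begin{equation}\label{eq:adjoint}
x_e\Pf=\sum_{\sigma=\{e,f,g\}}\epsilon(\sigma)\,y_fy_g,
\end{equation}
where the sum runs over the three perfect matchings through $e$. For a set $S$ of edges, let $Z_S=V(y_e:e\in S)\subset T$.

\begin{proposition}\label{prop:cases}
Let $u$ be an integral weight on $T$, and let $c\le v(\Pf)$ be an integer. Then $\init_{(u,c)}\Gamma(Z_S;\Pf)$ is elementary for every set $S$ of edges.
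\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:linear} and~\ref{lem:graph}(1), the conclusion holds whenever $\Gamma(Z_S;\Pf)=\Gamma(L;\Pf)$ for a linear subscheme $L\subset T$. We relabel the vertices freely.

\smallskip
\emph{Case 1: $S$ contains a triangle, or three edges at one vertex.} These three edges lie in a $4$-element set $\bar e$, and each perfect matching of $\bar e$ contains one of them. By \eqref{eq:adjoint}, $\Pf$ vanishes on $Z_S$, so $\Gamma(Z_S;\Pf)$ is empty.

\smallskip
\emph{Case 2: some vertex, say $5$, lies on no edge of $S$.} Then $5\in\bar e$ for all $e\in S$, and $Z_S$ is linear by \eqref{eq:hub}.

\smallskip
Outside these two cases, $S$ is a vertex-disjoint union of paths and of cycles of length at least four, and it covers all six vertices. So $S$ is contained in a Hamiltonian path, or is a hexagon, or is the disjoint union of a $4$-cycle and an edge.

\smallskip
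\emph{Case 3: $S\subset\{01,12,23,34,45\}$.} Read indices modulo $6$, and put $e_i=\{i,i+1\}$. Then $x_{e_i}y_{e_i}=a_i+b_i-d_i$, where
\[
a_i=x_{e_i}x_{e_{i+2}}x_{e_{i+4}},\qquad b_i=x_{e_i}x_{e_{i+3}}x_{\{i+2,i+5\}},\qquad d_i=x_{e_i}x_{\{i+2,i+4\}}x_{\{i+3,i+5\}}.
\]
Note that $a_{i+2}=a_i$ and $b_{i+3}=b_i$. In the table
\[
\begin{array}{cccccccccc}
a_0&a_1&b_0&b_1&b_2&d_0&d_1&d_2&d_3&d_4\\
x_{01}&x_{12}&x_{25}&x_{03}&x_{14}&x_{35}&x_{04}&x_{15}&x_{02}&x_{13}
\end{array}
\]
each monomial contains the variable below it with exponent one, and that variable occurs in no earlier monomial. So the top row may replace the bottom row as coordinates on $T$, and $Z_S$ is linear.

\smallskip
\emph{Case 4: $S=\{e_0,\dots,e_5\}$.} On $Z_S$, equation \eqref{eq:adjoint} reads
\[
x_{e_i}\Pf=-y_{\{i+2,i+4\}}\,y_{\{i+3,i+5\}}.
\]
The product of the right sides over even $i$ equals their product over odd $i$. Hence $(a_0-a_1)\Pf^3=0$ on $Z_S$. Let $L$ be defined by
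\[
a_0=a_1\qquad\text{and}\qquad d_i=a_i+b_i\quad(0\le i\le4).
\]
It is linear in the coordinates of Case 3, and it contains the open subscheme $\Pf\ne0$ of $Z_S$. Conversely, on $L$ we have $d_0=d_3$ and $d_1=d_4$. The identity of monomials $a_1d_0d_2d_4=a_0d_1d_3d_5$ then gives $d_5=d_2=a_5+b_5$, so $L\subset Z_S$. Therefore $\Gamma(Z_S;\Pf)=\Gamma(L;\Pf)$.

\smallskip
\emph{Case 5: $S=C\cup\{45\}$, where $C=\{01,12,23,03\}$.} For indices $i,j\in[4]$ with $i<j$, use the monomial coordinates
\[
x_{45},\qquad x_{05},\dots,x_{35},\qquad t_0=\frac{x_{04}}{x_{05}},\dots,t_3=\frac{x_{34}}{x_{35}},\qquad t_{ij}=\frac{x_{ij}x_{45}}{x_{i5}x_{j5}}.
\]
We have $\Pf_{ij45}=x_{i5}x_{j5}(t_{ij}-t_i+t_j)$. So $Z_C$ is defined by $t_{ij}=t_i-t_j$ for $ij\in C$. It has the form $L\times\Gm^2$, where $L$ is linear and $t_{02},t_{13}$ are the coordinates on $\Gm^2$. If $\init_uL$ is empty, there is nothing to prove. Otherwise $\init_uZ_C=\init_uL\times\Gm^2$ is integral, and Lemma~\ref{lem:linear} gives sharp linear forms $r$ and $s$ on $L$ that are congruent to $t_0-t_2$ and $t_1-t_3$. Let $\bar r$ and $\bar s$ be their initial forms.

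On $Z_C$ we have $t_{01}t_{23}+t_{03}t_{12}=rs$, and $x_{45}\Pf=-y_{02}y_{13}$ by \eqref{eq:adjoint}. Thus, on $Z_C$ and up to signed monomial factors,
\begin{equation}\label{eq:factor}
\Pf_{0123}=t_{02}t_{13}-rs\qquad\text{and}\qquad \Pf=(t_{02}-r)(t_{13}-s).
\end{equation}
Both right sides are sharp on $Z_C$, because $\init_uZ_C$ is integral and $t_{02},t_{13}$ are free coordinates on it. By Lemma~\ref{lem:cut}(1), $\init_uZ_S$ is cut out of $\init_uZ_C$ by the initial form of $t_{02}t_{13}-rs$.

If $v(t_{02}t_{13})<v(rs)$, then $\init_uZ_S$ is empty. If the two weights are equal, we solve for $t_{13}$ and find an open subscheme of $\init_uL\times\Gm$. In both situations Lemma~\ref{lem:graph}(1) finishes the proof.

In the remaining situation $\init_uZ_S=\init_uZ_C\cap V(\bar r\bar s)$, and $v(t_{02})>v(r)$ or $v(t_{13})>v(s)$. By symmetry, assume the first. Then $\init_u(t_{02}-r)=-\bar r$. By \eqref{eq:factor} and Lemma~\ref{lem:cut}(2), $\init_u\Pf$ is a multiple of $\bar r$ on $\init_uZ_C$. Where $\init_u\Pf\ne0$, the function $\bar r$ is therefore a unit, and $\init_uZ_S$ agrees with the linear scheme $\init_uZ_C\cap V(\bar s)$. Again we conclude by Lemma~\ref{lem:graph}(1).
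\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Proposition~\ref{prop:five}, we may take $n=6$. We may assume that $w$ is integral, satisfies the inequalities of Lemma~\ref{lem:chart}, and has $w_\emptyset=0$. Then $w_{[6]}\le v(\Pf)$. The variety $\bS_6^\circ$ is the graph of the fifteen functions $\Pf_{\bar e}=\pm y_e$ over $Z=\Gamma(T;\Pf)$. For every set $S$ of edges, $Z\cap V(y_e:e\in S)=\Gamma(Z_S;\Pf)$, and the initial degeneration of this scheme at $(u,w_{[6]})$ is elementary by Proposition~\ref{prop:cases}. Proposition~\ref{prop:induction} now shows that $\init_w\bS_6^\circ$ is elementary. It is nonempty of dimension $15$ because $w\in\TS_6^\circ$.
\end{proof}

\section{Two strata with eight nonbases}\label{sec:strata}

\subsection{Construction}
Call $\alpha,\beta\in E(n)$ \emph{adjacent} if $|\alpha\sd\beta|=2$. A subset of $E(n)$ is \emph{triangle-free} if no three of its members are pairwise adjacent. Define
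\begin{align*}
N_6&=\{01,12,23,03\}\cup\{45,\ 0245,\ 1345,\ 012345\},\\
N_7&=\{01,12,23,03\}\cup\{0456,\ 2456,\ 013456,\ 123456\}.
\end{align*}
Each is a union of two cosets of the group $\{\emptyset,02,13,0123\}$ under $\sd$. Each coset is a $4$-cycle for adjacency. Members of different cosets of $N_m$ differ in $4$, $5$ and at least one more element, so they are not adjacent. Hence $N_6$ and $N_7$ are triangle-free.

\begin{lemma}\label{lem:realize}
Let $m\in\{6,7\}$ and $n\ge m$. There is an $n\times n$ skew-symmetric matrix over $\kk$ such that, for $\lambda\in E(n)$, we have $\Pf_\lambda=0$ exactly when $\lambda\in N_m$. It can be chosen with $x_{0j}=x_{2j}$ and $x_{1j}=x_{3j}$ for $4\le j<m$.
\end{lemma}

\begin{proof}
We first choose a matrix on the index set $[m]\setminus23$. If $m=6$, take $x_{01}=x_{45}=0$ and general remaining entries. If $m=7$, take a matrix on $0456$ with nonzero off-diagonal entries and zero Pfaffian, put $x_{01}=0$, and take $x_{14},x_{15},x_{16}$ general. The only vanishing Pfaffians are those of $01$ and $45$ in the first case, and of $01$ and $0456$ in the second.

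Now adjoin the index $2$, with $x_{02}=1$ and $x_{2j}=x_{0j}$ for $j\ne0,2$. Then $\Pf_\lambda=\pm\Pf_{\lambda\sd02}$ whenever $2\in\lambda$. This is clear if $0\notin\lambda$. If $0\in\lambda$, subtract row and column $0$ from row and column $2$, and expand along row $2$. Next adjoin $3$ as a copy of $1$ in the same way. The vanishing Pfaffians are now indexed by the two cosets that make up $N_m$.

Finally, adjoin the indices $l=m,\dots,n-1$ one at a time, with general entries. For $l\in\lambda$ we have $\Pf_\lambda=\sum_{i\in\lambda\setminus l}\pm x_{il}\Pf_{\lambda\setminus il}$. Either the only set $\lambda\setminus il$ is $\emptyset$, or there are at least three such sets and they are pairwise adjacent. In both cases one of them is not in $N_m$, so $\Pf_\lambda\ne0$.
\end{proof}

For $n\ge m$, let $M_m$ be the even $\Delta$-matroid on $[n]$ whose set of nonbases is $N_m$. Since $\emptyset\notin N_m$, the set $U_{N_m}$ is open in $\bA^{\binom n2}$.

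\begin{proposition}\label{prop:strata}
\leavevmode
\begin{enumerate}
\item For $n\ge6$, the stratum $\bS_{M_6}$ is nonempty, smooth, irreducible and of codimension $7$ in $\bS_n$.
\item For $n\ge7$, the stratum $\bS_{M_7}$ is isomorphic to an open subscheme of the union of two coordinate hyperplanes in $\bA^{\binom n2-7}$, and this open subscheme meets their intersection. In particular, $\bS_{M_7}$ has pure codimension $8$ in $\bS_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both parts we work modulo $x_{01},x_{12},x_{23},x_{03}$.

(1) Setting also $x_{45}=0$, we get
\begin{gather*}
\Pf_{0245}=x_{05}x_{24}-x_{04}x_{25},\qquad \Pf_{1345}=x_{15}x_{34}-x_{14}x_{35},\\
\Pf_{012345}=-x_{02}\Pf_{1345}-x_{13}\Pf_{0245}.
\end{gather*}
So the eighth equation is redundant. As $x_{04}$ and $x_{14}$ are units on $U_{N_6}$, the sixth and seventh equations can be solved for $x_{25}$ and $x_{35}$. Thus $\bS_{M_6}$ is open in $\bA^{\binom n2-7}$. It is nonempty by Lemma~\ref{lem:realize}.

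(2) For $i\in[4]$ and $j\in\{5,6\}$, put
\begin{gather*}
p_i=(x_{i4},x_{i5},x_{i6}),\qquad \ell_i=\Pf_{i456}=x_{56}x_{i4}-x_{46}x_{i5}+x_{45}x_{i6},\\
z_j=\ell_1x_{3j}-\ell_3x_{1j},\qquad r=x_{05}x_{26}-x_{06}x_{25}.
\end{gather*}
The functions $x_{56}$, $\ell_1$ and $x_{05}$ are units on $U_{N_7}$. So we may successively take the $\ell_i$, the $z_j$ and $r$ as coordinates in place of the $x_{i4}$, the $x_{3j}$ and $x_{26}$.

Let $i\in\{0,2\}$. A perfect matching of $\{i\}\cup13456$ that avoids the edges $i1$ and $i3$ either contains $13$ or matches $\{i,1,3\}$ with $456$. Therefore
\[
\Pf_{\{i\}\cup13456}=\pm x_{13}\ell_i\pm\det(p_i,p_1,p_3).
\]
Modulo $\ell_i$, a column operation gives
\[
x_{56}\det(p_i,p_1,p_3)=\det\begin{bmatrix}0&x_{i5}&x_{i6}\\ \ell_1&x_{15}&x_{16}\\ \ell_3&x_{35}&x_{36}\end{bmatrix}=x_{i6}z_5-x_{i5}z_6.
\]
So the four remaining equations of the stratum are equivalent to
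\[
\ell_0=\ell_2=0,\qquad x_{05}z_6=x_{06}z_5,\qquad x_{25}z_6=x_{26}z_5.
\]
Solving the third for $z_6$ turns the fourth into $rz_5=0$. We have eliminated seven coordinates, and this is the only equation left. The matrix of Lemma~\ref{lem:realize} has $p_0=p_2$ and $p_1=p_3$, so it is a point of $\bS_{M_7}$ with $r=z_5=0$.
\end{proof}

\begin{remark}
By the proof of (1), no matrix has $N_6\setminus\{012345\}$ as its set of vanishing Pfaffians. Non-representability on six elements is known: Noble and Williams \cite[Theorem~3.1]{NobleWilliams} have classified the even $\Delta$-matroids of this size that are representable over no field.
\end{remark}

\subsection{A singular initial degeneration}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $N=N_7$, and let $w_\lambda$ be $1$ for $\lambda\in N$ and $0$ otherwise. With $q_\emptyset=1$, write the coordinate ring of $U_N$ as $R=B/J$, where
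\[
B=\kk[q_\lambda^{\pm}:\lambda\notin N,\ \lambda\ne\emptyset][q_\lambda:\lambda\in N].
\]
Let $\mathfrak a\subset R$ be generated by the $q_\lambda$ with $\lambda\in N$. The $w$-weight of a monomial of $B$ is its degree in these eight variables, so $B/\init_wJ$ is the associated graded ring $\gr_{\mathfrak a}R$. The ring $R$ is regular, and $\Spec R/\mathfrak a=\bS_{M_7}$ has pure codimension $8$. Hence the eight generators form a regular sequence at each point of $\bS_{M_7}$, and $\gr_{\mathfrak a}R$ is the polynomial ring on them over $R/\mathfrak a$ \cite[Theorems~16.2 and~17.4]{Matsumura}. Taking initial ideals commutes with inverting variables, so
\[
\init_w\bS_n^\circ\cong\bS_{M_7}\times\Gm^8.
\]
The theorem now follows from Proposition~\ref{prop:strata}(2).
\end{proof}

\subsection{A limit of excess dimension}

\begin{lemma}\label{lem:term}
If $N\subset E(n)$ is triangle-free, then every Wick quadric has a monomial $q_\alpha q_\beta$ with $\alpha,\beta\notin N$.
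\end{lemma}

\begin{proof}
In \eqref{eq:wick}, the sets $\mu\sd i$ are pairwise adjacent, so at most two of them are in $N$. The same holds for the sets $\nu\sd i$. In a counterexample we would therefore have $\mu\sd\nu=ijkl$, with $\mu\sd i$, $\mu\sd j$, $\nu\sd k$ and $\nu\sd l$ in $N$. But $\mu\sd i$, $\mu\sd j$ and $\nu\sd k=\mu\sd ijl$ are pairwise adjacent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Proposition~\ref{prop:five} covers $n\le5$. Let $n\ge6$. Take a matrix $X$ in $\bS_{M_6}$ and a general skew-symmetric matrix $X'$. Then $X+tX'$ is a $\kk(\!(t)\!)$-point of $\bS_n^\circ$. The vector $w$ of $t$-adic valuations of its Pfaffians lies in $\TS_n^\circ$. It is positive on $N_6$ and zero elsewhere.

By Lemma~\ref{lem:term}, the initial form of each Wick quadric is obtained by setting $q_\lambda=0$ for all $\lambda\in N_6$. These initial forms define the subscheme $\bS_{M_6}\times\Gm^{N_6}$ of $T_n$, which is contained in $\bS_w$ by Lemma~\ref{lem:limit}. By Proposition~\ref{prop:strata}(1),
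\[
\dim\bS_w\ge\binom n2-7+8>\dim\init_w\bS_n^\circ.\qedhere
\]
\end{proof}

\section{The Chow quotient $\chow{\bS_n}{H}$ for $n\ge6$}\label{sec:chow}

In this section $\kk$ has characteristic $0$. The torus $H$ acts by $x_{ij}\mapsto h_ih_jx_{ij}$. By \cite{KSZ}, $Y_n$ is the normalization of the closure of $\bS_n^\circ/H$ in the toric variety of the secondary fan of $\Delta(n)$, taken modulo affine functions; see \cite[\S7]{CoreySpinor}. We find a chart of $Y_n$ in which too many boundary divisors meet. Keel and Tevelev \cite{KeelTevelev} used this method for Grassmannians. The next lemma supplies the chart. In the language of \cite{HerrmannJoswig}, it shows that certain splits of $\Delta(n)$ are weakly compatible.

\begin{lemma}\label{lem:cone}
Let $N\subset E(n)$ be triangle-free. All weights that are positive on $N$ and zero elsewhere induce the same subdivision of $\Delta(n)$.
\end{lemma}

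\begin{proof}
Let $w$ be such a weight. The affine function $\delta_\lambda(\xi)=\sum_{i\in\lambda}(1-\xi_i)+\sum_{i\notin\lambda}\xi_i$ on $\RR^n$ satisfies $\delta_\lambda(\chi_\alpha)=|\lambda\sd\alpha|$. So the convex function
\[
\phi=\sum_{\lambda\in N}w_\lambda\max(0,\,1-\delta_\lambda/2)
\]
has $\phi(\chi_\alpha)=w_\alpha$ for all $\alpha\in E(n)$. Its domains of linearity are the regions into which the hyperplanes $\delta_\lambda=2$, $\lambda\in N$, cut $\Delta(n)$, and these do not depend on $w$. It suffices to show that every vertex $\xi$ of a region is a vertex of $\Delta(n)$, for then the graph of $\phi$ is the lower hull of the lifted polytope.

This is clear if $\xi$ lies on none of the hyperplanes. Otherwise, after a twist, $\emptyset\in N$ and $\delta_\emptyset(\xi)=2$. Then $\xi$ is a vertex of the induced subdivision of the hypersimplex
\[
\Delta(n)\cap\{\delta_\emptyset=2\}=\Bigl\{\xi\in[0,1]^n:\sum\xi_i=2\Bigr\}.
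\]
If $|\lambda|\ge4$, then $\delta_\lambda\ge2$ on this hypersimplex, so the hyperplane of $\lambda$ does not subdivide it. The pairs $ij\in N$ are disjoint because $N$ is triangle-free, and their hyperplanes restrict to $\xi_i+\xi_j=1$. Hence $\xi$ is the unique solution of $\sum\xi_i=2$ together with some equations $\xi_i=0$, $\xi_i=1$ and $\xi_i+\xi_j=1$. Any two of these equations have nested or disjoint supports, so the system is totally unimodular. Thus $\xi$ is integral, and it equals $\chi_{ij}$ for some $i\ne j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chow}]
Let $N=N_6$, and let $F$ consist of the edges $02$, $05$ and $i4$ for $i\in[n]\setminus45$. This set is disjoint from $N$. It is a connected graph on $[n]$ whose only cycle is a triangle. So the $\chi_e$ with $e\in F$ are a basis of the lattice of integer vectors with even coordinate sum. This is the character lattice of the image $\overline H$ of $H$ in $T_n$. We may therefore identify $T_n/H$ with the subtorus where $q_e=q_\emptyset$ for all $e\in F$, and
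\[
U_N\cong\overline H\times W,\qquad\text{where}\quad W=U_N\cap\{x_e=1:e\in F\}.
\]
Likewise, each weight is equivalent modulo affine functions to a unique weight vanishing on $F\cup\{\emptyset\}$.

The subdivision of Lemma~\ref{lem:cone} has a cell whose vertices are the $\chi_\lambda$ with $\lambda\notin N$. A weight that induces this subdivision and vanishes on $F\cup\{\emptyset\}$ must vanish on the whole cell, and must then be positive on $N$. Together with Lemma~\ref{lem:cone}, this shows that the orthant $\RR_{\ge0}^N$ is a cone of the secondary fan modulo affine functions. Its affine toric chart is obtained from $T_n/H$ by allowing the $q_\lambda$ with $\lambda\in N$ to vanish. The closure of $\bS_n^\circ/H$ in this chart is $W$. Since $W$ is smooth, it is an open subset of $Y_n$.

The eight Pfaffians $\Pf_\lambda$ with $\lambda\in N$ are distinct irreducible polynomials. They define eight $\overline H$-invariant prime divisors on $U_N$, and hence eight components of $B_n\cap W$. All of them contain $\bS_{M_6}\cap W$, which is smooth and irreducible of codimension $7$ in $W$ by Proposition~\ref{prop:strata}(1). The exceptional divisor of its blow-up has discrepancy at most $(7-1)-8=-2$ with respect to $(Y_n,B_n)$. So this pair is not log canonical.
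\end{proof}

\end{document}
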